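\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ci}{\mathrel{\perp\mspace{-10mu}\perp}}
\newcommand{\cd}{\,|\,}
\newcommand{\sm}{\setminus}
\newcommand{\an}{\mathrm{an}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}

\title{Exact Conditions for Natural Causal Structure Learning\\ and Their Limits under Latent Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

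\begin{document}
\maketitle

\begin{abstract}
Sadeghi and Soo proved that natural structure-learning algorithms recover the causal graph, up to Markov equivalence, under assumptions that include ordered stability with respect to that unknown graph and a testable condition called path-stability, or V-stability for DAGs. We dispense with the first assumption and weaken the second. For ancestral graphs, we replace path-stability by a condition that, unlike it, follows from faithfulness. Under this condition, our remaining assumptions on the causal graph are necessary and sufficient. For DAGs, we also determine the exact testable condition. It concerns the reversal of a single arrow, it is decidable in polynomial time for bounded degree, and when it fails no algorithm can succeed. We then show that this result has no analogue for ancestral graphs, where the exact condition is coNP-hard to decide even for maximum degree seven.
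\end{abstract}

\section{Introduction}

Constraint-based causal discovery aims to recover an unknown causal graph $G_0$, up to Markov equivalence, from the conditional independences of the observed distribution $P$ \citep{SGS}. If all common causes are observed, then $G_0$ is a directed acyclic graph (DAG). Otherwise it is taken to be a maximal ancestral graph (MAG) \citep{RS}. The standard guarantees assume that $P$ is faithful to $G_0$. In relaxing faithfulness, it matters whether a hypothesis refers to $G_0$, and so has to be taken on trust, or refers only to $P$ and to graphs computed from $P$. We call hypotheses of the second kind \emph{testable}.

\citet{SS} introduced \emph{natural} algorithms, which direct the skeleton of $P$ so that $P$ satisfies two properties known as ordered upward- and downward-stability. Their main result (their Theorem 25) assumes that $P$ is Markovian, converse pairwise Markovian and ordered stable with respect to $G_0$. It states that the output is then Markov equivalent to $G_0$ if $P$ is path-stable, or if both graphs are DAGs and $P$ is V-stable. This leaves three gaps. Ordered stability with respect to $G_0$ is not testable. Path-stability can fail under faithfulness, so the result for ancestral graphs does not contain the classical one. Finally, neither path-stability nor V-stability is necessary.

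For DAGs, \citet{TSS1} localised the stability assumption and obtained conditions that are exact for a corresponding class of algorithms. They assume adjacency-faithfulness and a local form of upward-stability with respect to $G_0$. Their testable condition is that all possible outputs are Markov equivalent, as in the general framework of \citet{TSS2}. In another line of work on DAGs, \citet{RSZ}, \citet{ZS} and \citet{SZ} showed that much of faithfulness is testable once minimality and triangle-faithfulness are assumed. For MAGs, \citet{BSSU} proved that the sparsest Markovian graphs are equivalent to $G_0$ when faithfulness holds for adjacent pairs and for the endpoints of V-configurations and discriminating paths.

We first strengthen the theorem of Sadeghi and Soo for ancestral graphs; see Theorem~\ref{thm:mag}. Path-stability is replaced by a testable condition that follows from path-stability and also from singleton-transitivity, and hence from faithfulness. Ordered stability with respect to $G_0$ is replaced by a test of the output and an assumption on edges of $G_0$ that lie in triangles. Both are then necessary for the output to be correct.

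We next ask for the weakest possible testable condition, and find it for DAGs; see Theorem~\ref{thm:dag}. Suppose that $P$ is minimally Markovian to some DAG. We show that $P$ is then Markovian to every DAG output of a natural algorithm, and that every competing DAG can be reached from the output by reversing one arrow at a time without losing the Markov property. Identifiability therefore comes down to two independence statements about a single arrow. If this criterion fails, then no algorithm can succeed.

One would like the same for ancestral graphs. We prove that it is not to be had; see Theorem~\ref{thm:hard}. The Markov equivalence classes of the natural outputs can encode the satisfying assignments of an arbitrary Boolean formula.

Section~\ref{sec:prelim} collects known facts, and Section~\ref{sec:setting} describes the setting. Sections~\ref{sec:mag} and~\ref{sec:dag} treat ancestral graphs and DAGs, respectively. Section~\ref{sec:hard} contains the impossibility result, and Section~\ref{sec:summary} concludes.

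\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and Markov equivalence}

Graphs are simple, have a finite node set $V$, and have two kinds of edges: arrows $i\to j$ and arcs $i\leftrightarrow j$. We write $i\sim j$ for adjacency, $\sk(G)$ for the skeleton and $G[W]$ for an induced subgraph. The parents and the proper ancestors of $i$ are $\pa(i)$ and $\an(i)$. We put
\[
\An(i,j)=\an(i)\cup\an(j)\cup\{i,j\},\qquad \an(i,j)=\An(i,j)\sm\{i,j\},
\]
with the graph as a subscript when needed. A graph is \emph{ancestral} if $j\notin\an(i)$ whenever an edge between $i$ and $j$ has an arrowhead at $j$.

An inner node of a path is a \emph{collider} if both of its edges on the path have an arrowhead at it. A path is \emph{connecting} given $C$ if none of its non-colliders is in $C$, and each of its colliders is in $C$ or has a descendant in $C$. Every node of such a path is an endpoint, a member of $C$, or an ancestor of one of these. Two sets are \emph{separated} by $C$ if no connecting path joins them, and two graphs with the same separations are \emph{Markov equivalent}. A \emph{MAG} is an ancestral graph that is \emph{maximal}, meaning that any two non-adjacent nodes are separated by some set. A \emph{collider path} has only colliders as inner nodes. It is \emph{inducing} if each inner node is an ancestor of an endpoint.

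Consider a path
\begin{equation}\label{eq:path}
\langle i,q_1,\dots,q_r,k,j\rangle,\qquad r\ge0,
\end{equation}
on which every $q_s$ is a collider and a parent of $j$, and write $U=\{q_1,\dots,q_r\}$. We call the path \emph{discriminating} if $i\nsim j$, and \emph{shielded} if $i\sim j$. Its \emph{type} records whether $k$ is a collider. A discriminating path with $r=0$ is a \emph{V-configuration}.

\begin{lemma}\label{lem:known}
The following facts are known.
\begin{enumerate}[(a)]
\item In an ancestral graph, non-adjacent $i$ and $j$ are separated by some set if and only if they are separated by $\an(i,j)$, if and only if no inducing path joins them \citep[Section 4]{RS}. In particular, induced subgraphs of MAGs are MAGs.
\item A set that separates the endpoints of a discriminating path contains $U$, and it contains $k$ if and only if $k$ is a non-collider \citep[Section 3.4]{ARS}.
\item Two MAGs are Markov equivalent if and only if they have the same skeleton and every path that is discriminating in both has the same type in both \citep{SR}. For DAGs, it is enough to compare V-configurations \citep{VP}.
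\item Let $u\to v$ be the only directed path from $u$ to $v$ in a DAG. Reversing it gives a Markov equivalent DAG if and only if the arrow is \emph{covered}, that is, $\pa(u)=\pa(v)\sm\{u\}$ \citep{Ch}.
\end{enumerate}
\end{lemma}

\subsection{Independence and ordered stability}

We write $A\ci B\cd C$ for conditional independence under $P$, and use decomposition, weak union and contraction freely. If $i\ci j\cd C$, then we call $C$ a \emph{screening set} for $i,j$. The skeleton $\sk(P)$ joins $i$ and $j$ when they have no screening set. Two further properties will be assumed only where stated:
\begin{itemize}
\item \emph{intersection}: $A\ci B\cd C\cup D$ and $A\ci D\cd C\cup B$ imply $A\ci B\cup D\cd C$;
\item \emph{singleton-transitivity}: $i\ci j\cd C$ and $i\ci j\cd C\cup\{k\}$ imply $i\ci k\cd C$ or $j\ci k\cd C$.
\end{itemize}

We say that $P$ is \emph{Markovian} to a MAG $G$ if every separation in $G$ is an independence of $P$. In that case $\sk(P)\subseteq\sk(G)$, and $P$ is \emph{minimally Markovian} to $G$ if equality holds. It is \emph{faithful} to $G$ if its independences are exactly the separations. It is \emph{converse pairwise Markovian} to $G$ if $\an(i,j)$ is not a screening set for any adjacent pair $i,j$.

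For a DAG with a fixed topological ordering, let $\pre(u)$ be the set of nodes before $u$. Then $P$ is Markovian if and only if the \emph{local statement}
\[
u\ci\pre(u)\sm\pa(u)\cd\pa(u)
\]
holds for every $u$ \citep{Lau}.

The distribution is \emph{ordered stable} with respect to $G$ if, whenever $i\ci j\cd C$,
\begin{itemize}
\item $i\ci j\cd C\cup\{k\}$ for every $k\in\an(i,j)$ (\emph{upward-stability});
\item $i\ci j\cd C\sm\{k\}$ for every $k\in C$ that is not an ancestor of $i$, of $j$, or of another node of $C$ (\emph{downward-stability}).
\end{itemize}
A distribution that is faithful to $G$ is singleton-transitive and ordered stable with respect to $G$ \citep{Sad}. The next lemma is implicit in \citet{SS}.

\begin{lemma}\label{lem:remove}
Let $P$ be ordered stable with respect to an ancestral graph, and let $i\ci j\cd C$.
\begin{enumerate}[(a)]
\item Let $k\in C\sm\an(i,j)$, and obtain $C'$ from $C$ by deleting $k$ and its descendants. Then $i\ci j\cd C'\cup\{k\}$ and $i\ci j\cd C'$.
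\item We have $i\ci j\cd\an(i,j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
No descendant of $k$ is in $\An(i,j)$. By downward-stability we can delete the descendants of $k$ from $C$ one at a time, in reverse topological order, and then delete $k$. This proves (a). Repeating (a) reduces $C$ to $C\cap\an(i,j)$, and upward-stability gives (b).
\end{proof}

\section{General setting for structure learning}\label{sec:setting}

The causal graph $G_0$ is a MAG to which $P$ is Markovian, and we have an oracle for the independences of $P$.

\begin{definition}[\citealp{SS}]
A \emph{natural output} is a MAG $G$ such that $\sk(G)=\sk(P)$ and $P$ is ordered stable with respect to $G$.
\end{definition}

\begin{remark}
Maximality has to be part of the definition, since it does not follow from the other two requirements. Let $P$ be faithful to the DAG in which $a\to b$ and both $a$ and $b$ are parents of $i$ and of $j$. The graph $i\leftrightarrow a\leftrightarrow b\leftrightarrow j$ with $a\to j$ and $b\to i$ meets both requirements, but it has no separations.
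\end{remark}

\citet{SS} call $P$ \emph{path-stable} if $\sk(P)$ has no path of the form \eqref{eq:path}, with $i\nsim j$ and all $q_s\sim j$, such that
\begin{equation}\label{eq:unstable}
i\ci j\cd C\quad\text{and}\quad i\ci j\cd C\cup\{k\}\qquad\text{for some $C\supseteq U$ with $k\notin C$.}
\end{equation}
They call $P$ \emph{V-stable} if there is no such path with $r=0$. Their three assumptions on $G_0$ imply that $P$ is minimally Markovian to $G_0$ (their Theorem 14), and hence that $G_0$ is a natural output. We will not suppose that $G_0$ is natural, and we will use much less than the equality of skeletons.

\begin{definition}
The distribution $P$ is \emph{triangle-faithful} to $G_0$ if, for every shielded path \eqref{eq:path} in $G_0$, no screening set for $i,j$ contains all the colliders and none of the non-colliders of the path.
\end{definition}

The case $r=0$ is the triangle-faithfulness of \citet{ZS}. The endpoints of a shielded path always lie in a triangle, so the condition is vacuous if $G_0$ has no triangles. If $\sk(P)=\sk(G_0)$, then $P$ is both triangle-faithful and converse pairwise Markovian to $G_0$. We use the latter property as follows.

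\begin{lemma}\label{lem:minimal}
Let $P$ be converse pairwise Markovian to $G_0$, and let $K$ be a MAG obtained from $G_0$ by deleting edges. If $P$ is Markovian to $K$, then $K=G_0$.
\end{lemma}
\begin{proof}
Suppose that an arrow $w\to u$ was deleted, and put $C=\an_{G_0}(u,w)$. A path in $K$ that connects $u$ and $w$ given $C$ has all its inner nodes in $C\subseteq\an_{G_0}(u)$. Since $G_0$ is ancestral, the inner node next to $u$ is a parent of $u$. It is therefore a non-collider in $C$, which is impossible. Hence $u\ci w\cd C$, contrary to assumption.

So no arrow was deleted, and the two graphs have the same ancestors. If an arc $u\leftrightarrow w$ was deleted, then Lemma~\ref{lem:known}(a) applied to $K$ gives $u\ci w\cd\an_{G_0}(u,w)$, again a contradiction.
\end{proof}

\section{Conditions and assumptions for ancestral graphs}\label{sec:mag}

\subsection{A testable condition implied by faithfulness}

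\begin{definition}
Let $G$ be a natural output. We say that $P$ is \emph{discrimination-stable} at $G$ if \eqref{eq:unstable} holds for no discriminating path of $G$.
\end{definition}

\begin{proposition}\label{prop:weaker}
If $P$ is path-stable or singleton-transitive, then it is discrimination-stable at every natural output. In particular, this is so if $P$ is faithful to some MAG.
\end{proposition}
\begin{proof}
The claim for path-stability is immediate. Let $P$ be singleton-transitive and let $G$ be a natural output. We show that no screening set for $x,y$ contains all the inner nodes of a collider path between $x$ and $y$ in $G$.

Take a counterexample $x\ci y\cd C$ with a shortest path. Then $x\nsim y$, so by maximality some inner node is outside $\an(x,y)$. Choose such a node $q$ with no descendant among the inner nodes. Lemma~\ref{lem:remove}(a) gives a set $C'$, containing all the other inner nodes, such that $x\ci y\cd C'$ and $x\ci y\cd C'\cup\{q\}$. Hence $x\ci q\cd C'$ or $y\ci q\cd C'$. Either is a shorter counterexample.

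Now if \eqref{eq:unstable} held for a discriminating path, then $i\ci k\cd C$ or $j\ci k\cd C$. The first is excluded by the collider path $\langle i,q_1,\dots,q_r,k\rangle$, and the second by $j\sim k$.
\end{proof}

By contrast, a distribution that is faithful to the DAG with arrows $i\to q$, $q\to k$, $q\to j$ and $k\to j$ is not path-stable, because both $\{q\}$ and $\{q,k\}$ are screening sets for $i,j$.

\begin{lemma}\label{lem:decide}
Let $P$ be discrimination-stable at a natural output $G$. Consider a discriminating path of $G$ and a screening set $C\supseteq U$ for its endpoints. Then $k\in C$ if and only if $k$ is a non-collider.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:known}(a) and (b), $U\subseteq\an(i,j)$, and $k\in\an(i,j)$ exactly when $k$ is a non-collider. If $k$ is a non-collider outside $C$, then upward-stability gives \eqref{eq:unstable}. If $k$ is a collider in $C$, then no node of $U$ is a descendant of $k$, and Lemma~\ref{lem:remove}(a) gives \eqref{eq:unstable}.
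\end{proof}

\subsection{A criterion for maximality}

We will compare a natural output with the subgraph of $G_0$ formed by the edges of $\sk(P)$. For DAGs this is the method of \citet[Lemma 1]{SZ}. For ancestral graphs there is an obstacle: deleting edges can destroy maximality, and then Lemma~\ref{lem:known}(c) does not apply. The next lemma deals with this. Its way of finding discriminating subpaths of a shortest path follows \citet{ARS}.

\begin{lemma}\label{lem:maximal}
Let $G$ be a MAG and let $K$ be an ancestral graph with the same skeleton. Suppose that
\begin{enumerate}[(i)]
\item every path that is discriminating in both graphs has the same type in both;
\item every path that is discriminating and inducing in $K$, with endpoints $i$ and $j$, has an inner node outside $\an_G(i,j)$.
\end{enumerate}
Then $K$ is maximal and Markov equivalent to $G$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:known}(c), it suffices to prove maximality. Suppose that it fails, and let $W$ be a minimal set such that $K[W]$ is not maximal. By (i), the MAGs $K[W']$ and $G[W']$ are Markov equivalent for every $W'\subsetneq W$.

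Let $u\nsim w$ be joined by an inducing path in $K[W]$. Minimality gives $W=\An_{K[W]}(u,w)$, so every collider path between $u$ and $w$ in $K[W]$ is inducing. Let
\[
\pi=\langle u=p_0,p_1,\dots,p_m,p_{m+1}=w\rangle
\]
be a shortest one. Every chord of $\pi$ is an arrow out of an inner node, since any other chord would give a shorter collider path.

\emph{Step 1: $W\neq\An_{G[W]}(u,w)$.} Suppose that equality holds. We show that each inner node $p_s$ is a collider on $\pi$ in $G$. Then $\pi$ is inducing in $G$, which contradicts the maximality of $G$.

After reversing $\pi$ if necessary, either $p_{s-1}\nsim p_{s+1}$, or $p_{s-1}$ is an inner node and a parent of $p_{s+1}$ in $K$. Let $a<s$ be the largest index such that $p_a$ is not both an inner node and a parent of $p_{s+1}$. Then $p_a\nsim p_{s+1}$. This is clear if $a=s-1$. If $a<s-1$, then a chord between these nodes would have to be $p_{s+1}\to p_a$. This would give $p_{a+1}\to p_{s+1}\to p_a$, although the edge $p_ap_{a+1}$ has an arrowhead at $p_{a+1}$.

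Thus $\langle p_a,\dots,p_{s+1}\rangle$ is discriminating in $K$, with $p_s$ a collider. Let $W'$ be its node set. If $W'=W$, then this path is $\pi$, and (ii) contradicts $W=\An_{G[W]}(u,w)$. Otherwise $\an_{G[W']}(p_a,p_{s+1})$ separates $p_a$ and $p_{s+1}$ in $G[W']$, and hence in $K[W']$. By Lemma~\ref{lem:known}(b), the set $\An_{G[W']}(p_a,p_{s+1})$ contains $p_{s-1}$ and $p_{s+1}$ but not $p_s$. So $p_s$ is a parent of neither in $G$, as required.

\emph{Step 2: deleting a node.} By Step 1, some $z\in W\sm\{u,w\}$ has no children in $G[W]$. In $K[W]$ it has a child $y$. Let $x$ be any parent of $z$ in $K[W]$. Then $x\sim y$, since otherwise the V-configuration $\langle x,z,y\rangle$ would violate (i). As $K$ is ancestral, $x\to y$.

It follows that every node of $W\sm\{z\}$ belongs to $\An(u,w)$ in $K[W\sm\{z\}]$. That graph is maximal, so it has no collider path between $u$ and $w$. In particular, $z=p_s$ for some $s$, and $y\neq p_{s\pm1}$ because $z$ is a collider.

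\emph{Step 3: bypassing $z$.} Suppose that $y\notin\{p_0,\dots,p_s\}$. Let $a<s$ be the largest index such that $p_a$ is not both an inner node and a parent of $y$ in $K$. If $p_a\nsim y$, then $\langle p_a,\dots,p_s,y\rangle$ is discriminating in $K$, with $z$ a non-collider. Its node set $W'$ omits $p_{s+1}$, so $K[W']$ and $G[W']$ are Markov equivalent. Lemma~\ref{lem:known}(a) and (b) give $z\in\an_{G[W']}(p_a,y)$, contrary to the choice of $z$.

So $p_a\sim y$. Since $p_{a+1}\to y$ and the edge $p_ap_{a+1}$ has an arrowhead at $p_{a+1}$, the edge $p_ay$ has an arrowhead at $y$. By the choice of $a$, it is an arc unless $a=0$.

If $y=p_t$ with $t>s+1$, then $\langle p_0,\dots,p_a,p_t,\dots,p_{m+1}\rangle$ is a collider path avoiding $z$. The case $t<s-1$ is symmetric. If $y$ is not on $\pi$, then we apply the argument on both sides of $z$ and obtain a collider path $\langle p_0,\dots,p_a,y,p_b,\dots,p_{m+1}\rangle$ with $a<s<b$. Each case contradicts Step 2.
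\end{proof}

\subsection{Markov equivalence of the output and $G_0$}

\begin{theorem}\label{thm:mag}
Let $P$ be Markovian to the MAG $G_0$, and let $P$ be discrimination-stable at a natural output $G$.
\begin{enumerate}[(a)]
\item If $P$ is triangle-faithful to $G_0$, then the subgraph $K$ of $G_0$ formed by the edges of $\sk(P)$ is a MAG and is Markov equivalent to $G$.
\item The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is Markov equivalent to $G_0$;
\item $\sk(P)=\sk(G_0)$;
\item $P$ is Markovian to $G$, and is converse pairwise Markovian and triangle-faithful to $G_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The graph $K$ is ancestral and has skeleton $\sk(P)$. Let \eqref{eq:path} be a discriminating path of $K$. We claim that there is a screening set $C$ for $i,j$ such that
\begin{equation}\label{eq:witness}
U\subseteq C,\quad\text{and $k\in C$ if and only if $k$ is a non-collider in $K$.}
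\end{equation}
If $i\nsim j$ in $G_0$, then $C=\an_{G_0}(i,j)$ will do, by Lemma~\ref{lem:known}.

If $i\sim j$ in $G_0$, then a screening set exists because $i\nsim j$ in $\sk(P)$, and every screening set $C$ satisfies \eqref{eq:witness}. Indeed, each path $\langle i,q_1,\dots,q_s,j\rangle$ is shielded in $G_0$, with $q_s$ a non-collider. Triangle-faithfulness therefore gives $q_1,\dots,q_r\in C$ in turn. Applied to the whole path, it gives the statement about $k$.

Condition (i) of Lemma~\ref{lem:maximal} now follows from \eqref{eq:witness} and Lemma~\ref{lem:decide}. For condition (ii), suppose that the path is also inducing in $K$. Then it is inducing in $G_0$, so $i\sim j$ in $G_0$. As $k$ is a collider, no screening set for $i,j$ contains $k$. But $\an_G(i,j)$ is a screening set by Lemma~\ref{lem:remove}(b), so $k\notin\an_G(i,j)$. Lemma~\ref{lem:maximal} completes the proof of (a).

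(b) Under (i), $P$ is Markovian to $G$ and $\sk(G_0)=\sk(G)=\sk(P)$, which gives (iii). Under (iii), $P$ is Markovian to $K$ by (a), so $K=G_0$ by Lemma~\ref{lem:minimal}, which gives (ii). Under (ii), $P$ is triangle-faithful and $K=G_0$, so (a) gives (i).
\end{proof}

The assumptions of \citet[Theorem 25(a)]{SS} imply (ii) and, by Proposition~\ref{prop:weaker}, discrimination-stability. Their result is thus a special case, as is the classical result under faithfulness. When $G_0$ has no triangles, the only untestable assumptions left in (iii) are the Markov property and its pairwise converse. These are the two properties that \citet[Section 6]{SS} derive from conditions on a structural causal model.

\begin{example}[Every length of shielded path is needed]
Fix $r\ge0$. Let $G$ be the MAG $i\to q_1\leftrightarrow\cdots\leftrightarrow q_r\leftrightarrow k\leftrightarrow j$ with all $q_s\to j$; for $r=0$ this is $i\to k\leftrightarrow j$. Let $P$ be faithful to $G$; such a $P$ exists \citep[Section 7]{RS}. Then $G$ is a natural output, and $P$ is Markovian to it and discrimination-stable at it.

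Obtain $G_0$ by changing $k\leftrightarrow j$ to $k\to j$ and adding $i\to j$. Every other node is a parent of $j$ in $G_0$, so the separations of $G_0$ do not involve $j$ and hold in $G$. Thus $P$ is Markovian to $G_0$. The only screening set for $i,j$ is $U$. Hence $P$ is converse pairwise Markovian to $G_0$, and triangle-faithfulness fails only for $\langle i,q_1,\dots,q_r,k,j\rangle$. Yet $G$ and $G_0$ have different skeletons.
\end{example}

\section{The exact condition for DAGs}\label{sec:dag}

In this section $G_0$ and the output are DAGs, and triangle-faithfulness is needed only for $r=0$. Let $N(v)$ be the set of neighbours of $v$ in $\sk(P)$. An ordering of $V$ \emph{induces} the DAG in which each edge of $\sk(P)$ points from its earlier to its later node. Let $\D(P)$ be the set of DAGs to which $P$ is minimally Markovian.

\subsection{Stable orderings}

We can work with a larger class of outputs than the natural ones.

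\begin{definition}
A node $v\in W\subseteq V$ is a \emph{stable sink} of $W$ if, for all $i,j\in W$ and $C\subseteq W$,
\begin{itemize}
\item[(D)] $i\ci j\cd C$ implies $i\ci j\cd C\sm\{v\}$;
\item[(U)] $v\ci j\cd C$ implies $v\ci j\cd C\cup(N(v)\cap W)$.
\end{itemize}
An ordering $v_1,\dots,v_n$ of $V$ is \emph{stable} if each $v_t$ is a stable sink of $W_t=\{v_1,\dots,v_t\}$.
\end{definition}

Every topological ordering of a natural DAG output is stable: (D) follows from downward-stability and (U) from upward-stability.

A stable sink of $W$ is also a stable sink of each subset of $W$ that contains it. So if a stable ordering exists, then every non-empty set has a stable sink, namely its last node in that ordering. Repeatedly removing any stable sink therefore finds a stable ordering whenever there is one. This greedy procedure is in the manner of \citet{DT}.

\begin{lemma}\label{lem:sink}
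Let $v$ be a stable sink of $W$. Let the marginal of $P$ on $W$ be Markovian to a DAG $H$ on $W$, with a fixed topological ordering.
\begin{enumerate}[(a)]
\item For $u\neq v$, we have $u\ci\pre(u)\sm(\pa(u)\cup\{v\})\cd\pa(u)\sm\{v\}$. In particular, the marginal on $W\sm\{v\}$ is Markovian to $H[W\sm\{v\}]$.
\item Suppose that the neighbours of $v$ in $H$ are exactly $N(v)\cap W$. Then, for every initial segment $I$ of the ordering that contains $v$,
\[
v\ci I\sm(N(v)\cup\{v\})\cd N(v)\cap I.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) List $\pre(u)\sm(\pa(u)\cup\{v\})$ as $w_1,\dots,w_m$. The local statement of $u$ gives $u\ci w_s\cd\pa(u)\cup\{w_1,\dots,w_{s-1}\}$ for each $s$. Delete $v$ from these conditioning sets by (D), and apply contraction.

(b) List $I\sm(N(v)\cup\{v\})$ in order as $w_1,\dots,w_m$. If $w_s$ precedes $v$, then the local statement of $v$ gives $v\ci w_s\cd\pa(v)\cup\{w_1,\dots,w_{s-1}\}$. If $w_s$ follows $v$, then the local statement of $w_s$ gives $v\ci w_s\cd\pre(w_s)\sm\{v\}$. In both cases the conditioning set consists of $w_1,\dots,w_{s-1}$ and a subset of $N(v)\cap I$. Since $v$ is a stable sink of $I$, property (U) gives
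\[
v\ci w_s\cd(N(v)\cap I)\cup\{w_1,\dots,w_{s-1}\}.
\]
Contraction finishes the proof.
\end{proof}

\subsection{Equality of the skeletons}

\citet[Lemma 1]{SZ} showed that the skeleton is correct, under minimality and triangle-faithfulness, if $P$ is Markovian to \emph{every} DAG consistent with the unambiguous V-configurations. Under intersection, it is enough to test one DAG.

\begin{lemma}\label{lem:skeleton}
Let $P$ satisfy intersection and be Markovian to a DAG induced by a stable ordering. If $P$ is Markovian, converse pairwise Markovian and triangle-faithful to a DAG $H$, then $H\in\D(P)$.
\end{lemma}
\begin{proof}
Call an edge of $H$ \emph{extra} if it is not in $\sk(P)$, and fix a topological ordering of $H$. By Lemma~\ref{lem:sink}(a), the marginal on each $W_t$ is Markovian to $H[W_t]$. We prove by induction on $t$ that if $H[W_t]$ has an extra edge, then it has an extra edge $w\to u$ such that
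\begin{equation}\label{eq:extra}
u\ci w\cd(\pre(u)\cap W_t)\sm\{w\}.
\end{equation}
The case $t=1$ is vacuous. Write $v=v_t$, and work in $H[W_t]$.

Suppose first that $v$ has an extra edge to a node $x$. The local statement of $v$ in the DAG induced by the stable ordering gives $v\ci x\cd W_t\sm\{v,x\}$. By triangle-faithfulness, $v$ and $x$ have no common child in $H[W_t]$.

Let $I$ be an initial segment of $H[W_t]$ that contains $v$ and $x$, satisfies $v\ci x\cd I\sm\{v,x\}$, and has last node $z\notin\{v,x\}$. One of $v$ and $x$, call it $y$, is not a parent of $z$, so $y\ci z\cd I\sm\{y,z\}$. Intersection gives $v\ci x\cd I\sm\{v,x,z\}$. Starting from $I=W_t$ and shortening $I$ in this way, we reach \eqref{eq:extra}.

Suppose next that $v$ has no extra edge. By induction there is an extra edge $w\to u$ in $H[W_{t-1}]$ with $u\ci w\cd R$, where $R=(\pre(u)\cap W_{t-1})\sm\{w\}$. If $v$ follows $u$, then this is \eqref{eq:extra}. Otherwise there are three cases.
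\begin{itemize}
\item If $v\nsim u$, then $u\ci v\cd R\cup\{w\}$ by the local statement of $u$.
\item If $v\nsim w$, then $w\ci v\cd R\cup\{u\}$ by Lemma~\ref{lem:sink}(b) with $I=R\cup\{u,v,w\}$.
\item If $v$ is adjacent to both, then it is a non-collider on the shielded path $\langle w,v,u\rangle$. Since $v\notin R$, this contradicts triangle-faithfulness.
\end{itemize}
In the first two cases, contraction and weak union give $u\ci w\cd R\cup\{v\}$, which is \eqref{eq:extra}. This completes the induction.

Now take $t=n$. Combining \eqref{eq:extra} with $u\ci\pre(u)\sm\an(u)\cd\an(u)$ by intersection gives $u\ci w\cd\an(u)\sm\{w\}$. This contradicts the converse pairwise Markov property, so there are no extra edges.
\end{proof}

\subsection{Reversal of a single arrow}

\begin{lemma}\label{lem:reverse}
Let $P$ be Markovian to a DAG in which $u\to v$ is the only directed path from $u$ to $v$. Put $A=\pa(u)$ and $B=\pa(v)\sm\{u\}$. Then $P$ is Markovian to the DAG obtained by reversing this arrow if and only if
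\begin{equation}\label{eq:reverse}
v\ci A\sm B\cd B\qquad\text{and}\qquad u\ci B\sm A\cd A\cup\{v\}.
\end{equation}
\end{lemma}
\begin{proof}
Contracting the arrow leaves an acyclic graph, so there is a topological ordering in which $u$ immediately precedes $v$. Put $Q=\pre(u)$. Swapping $u$ and $v$ changes only their own local statements, which become $v\ci Q\sm B\cd B$ and $u\ci Q\sm A\cd A\cup\{v\}$. These imply \eqref{eq:reverse}.

Conversely, the original local statements of $u$ and $v$ give $\{u,v\}\ci Q\sm(A\cup B)\cd A\cup B$. Together with \eqref{eq:reverse}, this yields both new local statements by contraction.
\end{proof}

\begin{definition}
The distribution $P$ is \emph{reversal-stable} at a DAG $G$ if no DAG that is Markov equivalent to $G$ has an arrow $u\to v$ that is the only directed path from $u$ to $v$, is not covered, and satisfies \eqref{eq:reverse}.
\end{definition}

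\begin{theorem}\label{thm:dag}
Let $G$ be induced by a stable ordering; in particular, $G$ may be any natural DAG output.
\begin{enumerate}[(a)]
\item Every $H\in\D(P)$ can be transformed into $G$ by reversing one arrow at a time, staying within $\D(P)$. In particular, $G\in\D(P)$ unless $\D(P)$ is empty.
\item Let $G_0\in\D(P)$. If $P$ is reversal-stable at $G$, then $G$ is Markov equivalent to $G_0$. If it is not, then $\D(P)$ contains two DAGs that are not Markov equivalent, and so no algorithm is correct for every possible $G_0\in\D(P)$.
\item If $P$ satisfies intersection and is Markovian to $G$, then the hypothesis $G_0\in\D(P)$ in (b) may be replaced by the following: $P$ is Markovian, converse pairwise Markovian and triangle-faithful to the DAG $G_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Start with a topological ordering of $H$, and \emph{sort} it into the stable ordering $v_1,\dots,v_n$ as follows. For $t=n,n-1,\dots,2$, move $v_t$ later, one position at a time, until it is in position $t$. At the start of stage $t$, the first $t$ positions hold the set $W_t$. Each step either leaves the induced DAG unchanged or reverses one arrow between consecutive nodes.

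Suppose that $P$ is Markovian to the induced DAG at the start of stage $t$, and consider any ordering reached during that stage. A node that $v_t$ has passed loses $v_t$ from its predecessors and from its parents. Its new local statement is Lemma~\ref{lem:sink}(a), applied to $W_t$ with the ordering at the start of the stage. The new predecessors of $v_t$, together with $v_t$, form an initial segment of that ordering, so the new local statement of $v_t$ is Lemma~\ref{lem:sink}(b). No other local statement changes. By induction, every DAG in the sequence belongs to $\D(P)$.

(b) Suppose that $G_0$ is not Markov equivalent to $G$. Follow the sequence in (a) backwards from $G$ to $G_0$, and consider the first step that leaves the Markov equivalence class of $G$. It reverses an arrow $u\to v$ between consecutive nodes, so this arrow is the only directed path from $u$ to $v$. The arrow is not covered, by Lemma~\ref{lem:known}(d), and it satisfies \eqref{eq:reverse}, by Lemma~\ref{lem:reverse}. So $P$ is not reversal-stable.

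Conversely, $G\in\D(P)$ by (a), and so is every DAG equivalent to $G$. If $P$ is not reversal-stable, then the same two lemmas give a member of $\D(P)$ that is not equivalent to $G$.

(c) This is Lemma~\ref{lem:skeleton}.
\end{proof}

\begin{remark}
If $P$ is Markovian to $G$, then V-stability implies reversal-stability. Suppose that an uncovered arrow as in Lemma~\ref{lem:reverse} satisfies \eqref{eq:reverse}. Take $w$ in the symmetric difference of $A$ and $B$, and put $C=(A\cup B)\sm\{w\}$. If $w\in B$, then $\langle u,v,w\rangle$ is a V-configuration, and both $C$ and $C\cup\{v\}$ are screening sets for $u,w$. If $w\in A$, then $\langle v,u,w\rangle$ is a V-configuration, and both $C$ and $C\cup\{u\}$ are screening sets for $v,w$. Hence Theorem~\ref{thm:dag} contains \citet[Theorem 25(b)]{SS}.
\end{remark}

\begin{remark}
When $\D(P)$ is non-empty, it is the set of sparsest Markovian DAGs. Theorem~\ref{thm:dag} then reduces the sparsest Markov representation condition of \citet{RU} to a statement about one arrow. Walks on orderings also underlie the greedy algorithms of \citet{SWU}. The difference is that the walk in part (a) may cross between Markov equivalence classes with the same skeleton.
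\end{remark}

\subsection{Testing the condition, and localised algorithms}

A \emph{precedence constraint} $(x,T)$, with $x\in T\subseteq V$, requires that $x$ is not the last node of $T$. A V-configuration $\langle i,k,j\rangle$ is a non-collider in an induced DAG exactly when $(k,\{i,k,j\})$ holds. It is a collider exactly when $(i,\{i,k\})$ and $(j,\{j,k\})$ hold.

\begin{proposition}\label{prop:time}
Given a DAG $G$ with $n$ nodes and maximum degree $d$, reversal-stability at $G$ can be decided with $O(4^dnd)$ independence queries, in time $4^dn^{O(1)}$.
\end{proposition}
\begin{proof}
For each ordered pair $u\sim v$, there are at most $4^d$ candidates for $(A,B)$. For each candidate with $A\ne B$, test \eqref{eq:reverse}. It remains to decide whether some ordering has $u$ immediately before $v$, gives them these parents, and gives all V-configurations their types in $G$. Apart from the first, these requirements are precedence constraints.

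Build the ordering from the end. If $R$ is the set of unplaced nodes, call $x\in R$ \emph{free} if there is no constraint $(x,T)$ with $T\subseteq R$. At each step place either a free node other than $u$ and $v$, or the pair $v,u$ if $v$ is free in $R$ and $u$ is free in $R\sm\{v\}$. A completed ordering meets all the requirements. If a solution exists, then the last node of $R$ in that solution, or the pair if this node is $v$, can always be placed. So the procedure succeeds exactly when there is a solution.
\end{proof}

Following \citet{TSS1}, call a DAG with skeleton $\sk(P)$ \emph{localised} if each of its V-configurations $\langle i,k,j\rangle$ has the following property:
\begin{itemize}
\item[(L1)] if it is a non-collider, then adding $k$ to a screening set for $i,j$ gives a screening set;
\item[(L2)] if it is a collider, then some screening set for $i,j$ omits $k$.
\end{itemize}
They call $P$ \emph{modified V-stable} if all localised DAGs are Markov equivalent. They prove that a localised output is correct if this holds and $G_0$ is localised.

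\begin{example}\label{ex:chain}
Let $\alpha,\beta,\gamma_1,\gamma_2,\gamma_3$ be independent fair bits, and put
\[
X_1=(\alpha,\beta,\gamma_1),\quad X_2=(\alpha,\beta,\gamma_1,\gamma_2),\quad X_3=(\alpha,\beta,\gamma_2,\gamma_3),\quad X_4=(\alpha,\gamma_3).
\]
The skeleton is the path $1,2,3,4$. The screening sets for $1,3$ are those containing $2$. The screening sets for $2,4$, and for $1,4$, are the non-empty ones. The chain $G$ given by $1\to2\to3\to4$ is a natural output and belongs to $\D(P)$. No member of $\D(P)$ has a collider, since $X_1$ and $X_4$ are dependent. So $P$ is reversal-stable at $G$.

However, $P$ is not V-stable, because of $\langle2,3,4\rangle$. It is not modified V-stable either, because $1\to2\to3\leftarrow4$ is also localised. Thus Theorem~\ref{thm:dag} applies where neither earlier theorem does.

The example also shows that intersection is needed in Theorem~\ref{thm:dag}(c). The distribution is Markovian and converse pairwise Markovian to the triangle-free DAG formed by $1\to2\to3\leftarrow4$ and $1\to4$.
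\end{example}

In the other direction, assuming (L1) for $G_0$ can single out one of several classes in $\D(P)$. If one is willing to assume it, then our arguments improve the result of \citet{TSS1} as well.

\begin{proposition}
Let $G$ be a localised DAG.
\begin{enumerate}[(a)]
\item $P$ is modified V-stable if and only if no localised DAG is obtained by reversing one uncovered arrow of a DAG that is Markov equivalent to $G$.
\item Let $P$ be modified V-stable and Markovian to $G$. Suppose that $P$ is Markovian, converse pairwise Markovian and triangle-faithful to a DAG $G_0$ whose V-configurations satisfy (L1). Then $G$ is Markov equivalent to $G_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Being localised amounts to a family of precedence constraints. Sort a topological ordering of any localised DAG into one of $G$, as in the proof of Theorem~\ref{thm:dag}(a). A step of stage $t$ can change the last node of $T$ only by making it $v_t$, and then $T\subseteq W_t$. In that case $v_t$ is also the last node of $T$ in the ordering of $G$. So every constraint is preserved, and we conclude as in Theorem~\ref{thm:dag}(b).

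(b) Let $K$ be the subgraph of $G_0$ formed by the edges of $\sk(P)$. A V-configuration of $K$ that is also one of $G_0$ satisfies (L1) by assumption and (L2) by the Markov property. One that is shielded in $G_0$ satisfies both by triangle-faithfulness. So $K$ is localised, and hence Markov equivalent to $G$. Lemma~\ref{lem:minimal} gives $K=G_0$.
\end{proof}

\section{Limits of exact conditions for ancestral graphs}\label{sec:hard}

We now show that Theorem~\ref{thm:dag} and Proposition~\ref{prop:time} do not extend to MAGs.

\subsection{Distributions with prescribed V-configurations}

Let $S$ be an undirected graph, and let $\K$ and $\N$ be disjoint sets of its V-configurations. We distribute bits to the nodes in mutually independent \emph{blocks} of three kinds:
\begin{enumerate}[(1)]
\item for each edge, one fair bit is given to both endpoints;
\item for each member of $\N$, one fair bit is given to all three nodes;
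\item for each $\langle i,k,j\rangle\in\K$, independent fair bits are given to $i$ and $j$, and their sum modulo $2$ is given to $k$.
\end{enumerate}
Let $X_v$ be the tuple of bits given to $v$, and let $P$ be the joint law.

Conditional mutual information is additive over the blocks, so $A\ci B\cd C$ holds unless some block violates it. A block on the node set $T$ violates it exactly when $T$ meets both $A$ and $B$, and either $T\cap C=\emptyset$ (kinds 1 and 2) or $T\subseteq A\cup B\cup C$ (kind 3). Independence queries can thus be answered in polynomial time. Moreover, $\sk(P)=S$, and for $i\nsim j$,
\begin{equation}\label{eq:blocks}
i\ci j\cd C\iff N_{ij}\subseteq C\ \text{ and }\ K_{ij}\cap C=\emptyset,
\end{equation}
where $N_{ij}$ and $K_{ij}$ are the sets of $k$ such that $\langle i,k,j\rangle$ is in $\N$ and in $\K$, respectively.

Call a MAG \emph{compliant} if it has skeleton $S$, the members of $\K$ are colliders, and the members of $\N$ are non-colliders.

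\begin{lemma}\label{lem:blocks}
For this $P$ and a MAG $H$, the following are equivalent:
\begin{enumerate}[(i)]
\item $H$ is compliant;
\item $H$ is a natural output;
\item $P$ is minimally Markovian to $H$;
\item $P$ is Markovian, converse pairwise Markovian and triangle-faithful to $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
In an ancestral graph, a common neighbour $k$ of $i$ and $j$ is in $\an(i,j)$ exactly when it is a non-collider on $\langle i,k,j\rangle$. So (i) implies ordered stability, by \eqref{eq:blocks}, and this gives (ii).

Assume (i), and let a block on $T$ violate $A\ci B\cd C$. If $A$ and $B$ are adjacent, then they are not separated. Otherwise $T$ is a V-configuration with one endpoint in each of $A$ and $B$ and its inner node in neither. It is a non-collider with inner node outside $C$, or a collider with inner node in $C$. So it is connecting, and (iii) follows.

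Under (ii) or (iii), $\an(i,j)$ is a screening set for all non-adjacent $i,j$, and \eqref{eq:blocks} gives (i). Clearly (iii) implies (iv).

Finally, assume (iv), and suppose that $H$ has an edge $ij$ outside $S$. Since $\an(i,j)$ is not a screening set, some $k\in K_{ij}$ is a non-collider, or some $k\in N_{ij}$ is a collider, on the shielded path $\langle i,k,j\rangle$. In either case the screening set $N_{ij}$ violates triangle-faithfulness. So (iii) holds.
\end{proof}

In particular, the compliant MAGs are also exactly those that satisfy the three assumptions of \citet{SS} on the causal graph.

\subsection{Encoding a formula}

\begin{theorem}\label{thm:hard}
From a formula $\psi$ in conjunctive normal form, one can construct in polynomial time a triple $(S,\K,\N)$, with $S$ of maximum degree at most $7$, such that the Markov equivalence classes of natural outputs for $P$ are in bijection with the satisfying assignments of $\psi$. A graph in the class can be computed from the assignment, and conversely, in polynomial time.

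Consequently, given such a $P$ and a natural output $G$, it is coNP-hard to decide whether $G$ is Markov equivalent to every MAG satisfying the conditions of Lemma~\ref{lem:blocks}.
\end{theorem}
\begin{proof}
We may assume that no clause is empty or contains a variable twice. We first build a \emph{core} graph in which most edge marks are prescribed.

\emph{The core.} A \emph{cell} $c$ has three nodes $k_c,t_c,f_c$ and two edges $k_ct_c$ and $k_cf_c$, called its \emph{switches}. These have arrowheads at $t_c$ and $f_c$, and their marks at $k_c$ are left open. A switch is \emph{on} if it is an arrow and \emph{off} if it is an arc. To \emph{forbid} a pair of nodes $(p,q)$ is to add two new nodes $a,b$ with $a\to p$, $q\to b$ and $a\leftrightarrow b$.

For each variable, choose $m\ge2$ no smaller than its number of occurrences, and take $2m$ cells indexed modulo $2m$. For every odd $l$, add the arrows
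\[
t_l\to k_{l+1},\qquad f_l\to k_{l-1},
\]
and forbid $(k_l,f_{l+1})$ and $(k_l,t_{l-1})$. Assign to each occurrence of the variable its own even cell.

Consider a clause whose literals have cells $c_1,\dots,c_s$. Put $e_h=f_{c_h}$ if the $h$th literal is positive, and $e_h=t_{c_h}$ otherwise. Add $e_h\to k_{c_{h+1}}$ for $h<s$, and forbid $(k_{c_1},e_s)$.

A \emph{setting} of the switches is \emph{admissible} if each cell has at least one switch on and the resulting core is ancestral.

\emph{Admissible settings correspond to satisfying assignments.} Let $D$ be the directed graph formed by the arrows of the core when all switches are on. It is acyclic: list the nodes $a$, then the odd cells, then the even cells in their order within clauses, and then the nodes $b$.

The only parent of $t_c$ or $f_c$ in $D$ is $k_c$, so a switch that is off never violates the ancestral property. The nodes $b$ have no children. Hence a setting gives an ancestral core exactly when no forbidden pair $(p,q)$ is joined by a directed path from $p$ to $q$.

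In $D$, a path that leaves an even cell either ends at a node $b$ or continues along a clause, through cells of other variables. So each forbidden pair is joined in $D$ by exactly one directed path. Write $T_l$ and $F_l$ for the statements that $k_lt_l$ and $k_lf_l$ are on. The pairs forbidden for a variable say exactly that $T_l$ and $F_{l+1}$ do not both hold, for every $l$, odd or even. If each cell has a switch on, then
\[
T_l\ \Rightarrow\ \text{not }F_{l+1}\ \Rightarrow\ T_{l+1}.
\]
Going round the cycle, either all $T_l$ hold and no $F_l$ does, or all $F_l$ hold and no $T_l$ does. We read these two alternatives as ``true'' and ``false.'' The pair forbidden for a clause then says that not all of its literals are false. This gives a bijection between admissible settings and satisfying assignments.

\emph{Enforcing the marks.} Let $S$ be the skeleton of the core with two new leaves $x'$ and $x''$ attached to each core node $x$. Define $\K$ and $\N$ as follows:
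\begin{itemize}
\item put $\langle x',x,x''\rangle$ in $\K$;
\item for each core edge $xy$, put $\langle x',x,y\rangle$ in $\K$ if an arrowhead is prescribed at $x$, and in $\N$ if a tail is prescribed at $x$;
\item put $\langle t_c,k_c,f_c\rangle$ in $\N$ for each cell $c$.
\end{itemize}
The largest possible degree is that of $k_c$ in an even cell. It has two switches, two arrows from odd cells, at most one arrow from its clause, and two leaves. So the degree is at most $7$.

The first rule forces an arrowhead at $x$ on the edges to its leaves. The other two rules then show that the core of a compliant MAG is given by an admissible setting.

Conversely, take an admissible setting, put arrowheads at the core ends of the leaf edges, and choose any marks at the leaves. The leaves have no ancestors, so the graph is ancestral. Suppose that $\langle u,p_1,\dots,p_\ell,w\rangle$ is an inducing path with $u\nsim w$. The ancestral property forces $p_1\in\an(w)$, $p_\ell\in\an(u)$ and $\ell\geq2$. The first edge is an arc, since $u\to p_1$ would make $p_\ell$ an ancestor of $w$; the same holds for the last edge. So the path consists of at least three arcs. It lies in the core, because its endpoints have ancestors. But no two arcs of the core share a node. Hence the graph is maximal, and it is compliant.

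Marks at leaves do not affect separation, so graphs with the same setting are Markov equivalent. Graphs with different settings differ in the type of some $\langle k_c',k_c,t_c\rangle$ or $\langle k_c',k_c,f_c\rangle$, and are not Markov equivalent. With Lemma~\ref{lem:blocks}, this proves the first assertion.

\emph{Hardness.} Given a formula $\varphi$, take a new variable $z$. Let $\psi$ have the clauses $z\vee\gamma$ for each clause $\gamma$ of $\varphi$, and $\neg z\vee x$ for each variable $x$ of $\varphi$. Making every variable true satisfies $\psi$ and yields a natural output $G$. The other satisfying assignments of $\psi$ correspond to those of $\varphi$. So the class of $G$ is the only one exactly when $\varphi$ is unsatisfiable.
\end{proof}

\begin{remark}
The construction also rules out a local criterion without any complexity assumption. With one variable, no clauses and any $m\ge 2$, there are exactly two classes of natural outputs, and they differ in all $4m$ switches. So no criterion based on changing a bounded number of edges can be exact.

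In addition, suppose that a polynomial-time algorithm returned the correct class whenever that class is unique. It would solve uniquely satisfiable formulas, which would give $\mathrm{NP}=\mathrm{RP}$ \citep{VV}.
\end{remark}

\begin{remark}
\citet{CHM} proved that large-sample learning of DAGs is NP-hard without faithfulness. \citet{WZ} proved that it is NP-hard to find the marks implied by background knowledge within a given Markov equivalence class of MAGs. In Theorem~\ref{thm:hard}, the skeleton is known and has bounded degree, ordered stability holds, and the question is whether a second class exists. For DAGs, Proposition~\ref{prop:time} answers the corresponding question in polynomial time.
\end{remark}

\section{Summary and discussion}\label{sec:summary}

Ordered stability needs to hold only with respect to the output, where it can be tested. For ancestral graphs, under discrimination-stability, a natural output is correct exactly when the distribution is Markovian to it and is converse pairwise Markovian and triangle-faithful to the causal graph. For DAGs, once a stable ordering has been found, reversal-stability is exactly the condition under which the Markov property and the skeleton determine the causal graph up to Markov equivalence.

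For ancestral graphs, discrimination-stability is sufficient but not necessary. Theorem~\ref{thm:hard} shows that, unless $\mathrm{P}=\mathrm{NP}$, every sufficient condition that can be checked in polynomial time shares this defect. Exact criteria may still exist for restricted classes, such as outputs with few arcs. All our results assume an independence oracle and exclude selection variables. We have not addressed finite samples, or the number of queries needed to find the skeleton and a stable ordering.

\end{document}
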